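\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short derivation of the fractional porous medium equation]
{A short derivation of the fractional porous medium equation\\
from a constrained dynamics with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cardoso, de Paula and Gon\c calves that
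the hydrodynamic limit of a constrained exclusion process with long jumps is the
fractional porous medium equation. The replacement lemma comes from a single
jump, with no moving particle lemma and no intermediate scale. The energy
estimate is deduced from the limiting equation.
\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit is a law of large numbers which describes the density of a
large stochastic particle system by a partial differential equation. When the
equation is nonlinear, the central task is to express local observables in terms
of the density. This is usually hardest when the jump rates can vanish. Here we
consider, for $\gamma\in(0,2)$, the fractional porous medium equation
\begin{equation}\label{eq:pme}
\begin{cases}
\partial_t\rho(t,u)=[-(-\Delta)^{\gamma/2}\rho^2](t,u), & (t,u)\in[0,T]\times\R,\\
\rho(0,u)=g(u), & u\in\R,
\end{cases}
\end{equation}
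and a model for which this task turns out to be easy. For the analytic theory of
such equations see \cite{PQRV}.

The classical porous medium equation was obtained from a constrained exclusion
process in \cite{GLT}, and with boundary conditions in \cite{BPGN}. Fractional
equations were obtained from exclusion and zero-range processes with long jumps
in \cite{Jara}. Cardoso, de Paula and Gon\c calves \cite{CPG} combined the two
mechanisms. In their model the occupation variables $\eta(x),\eta(y)\in\{0,1\}$
are exchanged at a rate proportional to $|x-y|^{-1-\gamma}c_{x,y}(\eta)$, where
\begin{equation}\label{eq:rates}
c_{x,y}(\eta):=\eta(x-1)+\eta(x+1)+\eta(y-1)+\eta(y+1).
\end{equation}
They proved, by the entropy method of \cite{GPV}, that the hydrodynamic equation
is \eqref{eq:pme}. Their approach was extended to higher integer powers in
\cite{CG}, and to power series, higher dimensions and slow barriers in
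\cite{CGN}. All three works rely on unconstrained nearest-neighbor jumps to mix
the system locally.

The main difficulty in \cite{CPG} is to replace $\eta(x-1)\eta(x)$ by a product
of two averages over boxes of size $\ve n$, where $n$ is the scaling parameter.
This takes three replacements, which pass through boxes of size
$\ve n^{\gamma/2}$. Configurations with too few particles are treated
separately. In the others, two particles are gathered by nearest-neighbor jumps
and then escort a third one along paths built in a moving particle lemma.

We prove the same theorem without these steps. The proof rests on three
observations.
\begin{enumerate}
\item \emph{The observable contains its own constraint.} For $y>x$, the function
$\eta(x-1)[\eta(x)-\eta(y)]$ vanishes unless $x-1$ is occupied, and in that case
the direct exchange between $x$ and $y$ is allowed. So it is controlled by one
term of the Dirichlet form. When we average over $y$ in a box of size $\ve n$,
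each bond is used at most once, and the Cauchy--Schwarz inequality gives an error
of order $\ve^{\gamma/2}$.
\item \emph{Only one factor has to be replaced.} The product of $\eta(x-1)$ and a
macroscopic average, summed against a test function, is already a continuous
function of the empirical density.
\item \emph{The energy estimate needs no further work on the particle system.}
One deterministic identity gives both uniqueness for \eqref{eq:pme}, with no
Sobolev regularity assumed, and the Sobolev regularity of the solution.
\end{enumerate}

The tools themselves are not new. The use of the entropy inequality together
with the Feynman--Kac formula is standard \cite{KL}. Replacing one factor of a
product at a time is done in \cite{GJS,BPGN,CPG}, and direct long exchanges
weighted by $c_{x,y}$ appear in the energy estimate of \cite[Section~5.2]{CPG}.
The identity in (3) is a Fourier form of Ole\u{\i}nik's uniqueness argument
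\cite{OKC}, which is also used in \cite{TEJ,CPG}. We combine it with time
averages and convexity in the spirit of \cite{AL}. Related results on
distributional solutions of nonlocal equations are in \cite{TEJ,GMP}. What we
have not seen before is the remark that (1) and (2) suffice to close the
equation. This remark uses the quadratic nonlinearity, and we make no claim about
the more general models of \cite{CG,CGN}. We use no lemma from the papers above,
only textbook facts, which are stated where they are needed.

Section~\ref{sec:results} contains the definitions and the theorem. In
Section~\ref{sec:dynkin} we compute the evolution of the empirical density.
Tightness follows in Section~\ref{sec:tight}, and the limit is identified in
Section~\ref{sec:char}. The replacement lemma is proved in
Section~\ref{sec:rep}. Three short appendices contain the remaining deterministic
arguments.

\section{Statement of results}\label{sec:results}

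\subsection{The model}
Fix $\gamma\in(0,2)$ and $T>0$. Let $p(0)=0$ and
$p(z)=c_\gamma|z|^{-1-\gamma}$ for $z\in\Z\setminus\{0\}$, with $c_\gamma$ chosen
so that $\sum_zp(z)=1$. For $\eta\in\Omega:=\{0,1\}^{\Z}$, let $\eta^{x,y}$ be
$\eta$ with the values at $x$ and $y$ exchanged. A function on $\Omega$ is
\emph{local} if it depends on finitely many coordinates. For such a function set
\begin{equation}\label{eq:gen}
\cL f(\eta):=\frac14\sum_{x,y}p(y-x)\,c_{x,y}(\eta)\,[f(\eta^{x,y})-f(\eta)],
\end{equation}
with $c_{x,y}$ as in \eqref{eq:rates}. The rates in \cite{CPG} carry the extra
factor $\mathbf 1_{\{\eta(x)\ne\eta(y)\}}$, which does not change $\cL$.

Let $\nu_b$ be the Bernoulli product measure of density $b\in(0,1)$. Both $\nu_b$
and $c_{x,y}$ are invariant under $\eta\mapsto\eta^{x,y}$, so $\cL$ is symmetric
in $L^2(\nu_b)$. By the standard construction
\cite[Theorem~I.3.9 and Proposition~IV.4.1]{Lig}, $\cL$ generates a Feller
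process $(\eta_t)_{t\ge0}$ which is reversible for $\nu_b$, and the local
functions are a core for its self-adjoint generator in $L^2(\nu_b)$. We put
$\eta^n_t:=\eta_{tn^\gamma}$ and write $\mathbb P_\mu$, $\E_\mu$ when the initial
law is $\mu$.

\subsection{Empirical density}
Write $\la f,G\ra:=\int_\R fG\,du$, and let $\|\cdot\|_q$ be the norm of
$L^q(\R)$. We represent the particles, and the pairs of adjacent particles, by
the step functions
\[
\rho^n_t(u):=\eta^n_t(x),\qquad \sigma^n_t(u):=\eta^n_t(x)\,\eta^n_t(x+1),
\qquad u\in[\tfrac xn,\tfrac{x+1}n).
\]
Let $\bar G_x$ be the mean of $G$ over $[\frac xn,\frac{x+1}n)$. Then
\begin{equation}\label{eq:cells}
\la\rho^n_t,G\ra=\frac1n\sum_x\bar G_x\,\eta^n_t(x),
\qquad \frac1n\sum_x|\bar G_x|^q\le\|G\|_q^q\quad(q=1,2).
\end{equation}
For $G\in C^0_c(\R)$, uniform continuity gives
\begin{equation}\label{eq:same}
\Big|\frac1n\sum_xG(\tfrac xn)\eta^n_t(x)-\la\rho^n_t,G\ra\Big|
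\le\frac1n\sum_x|G(\tfrac xn)-\bar G_x|\xrightarrow[n\to\infty]{}0,
\end{equation}
so $\rho^n_t$ can be used in place of the usual empirical measure.

Let $\cK$ be the set of measurable $f:\R\to[0,1]$, modulo null sets, with the
weak-$*$ topology of $L^\infty(\R)$. It is compact. If
$(G^k)_{k\ge1}\subset C_c^\infty(\R)$ is dense in $L^1(\R)$, a metric for $\cK$ is
\[
d(f,\tilde f):=\sum_{k\ge1}2^{-k}\min\{1,|\la f-\tilde f,G^k\ra|\}.
\]
For $\ve>0$ put $S_\ve f(u):=\ve^{-1}\int_u^{u+\ve}f(v)\,dv$. We identify a
continuous path $t\mapsto\rho_t\in\cK$ with its jointly measurable version
$\rho(t,u):=\limsup_kS_{1/k}\rho_t(u)$.

\subsection{Fractional porous medium equation}
We abbreviate $-(-\Delta)^{\gamma/2}$ by $A$, normalized as in \cite{CPG}. For
$G\in C_c^\infty(\R)$ and $f\in L^2(\R)$,
\[
AG(u):=c_\gamma\int_0^\infty\frac{G(u+v)+G(u-v)-2G(u)}{v^{1+\gamma}}\,dv,
\qquad
\cE(f):=\frac{c_\gamma}2\iint_{\R^2}\frac{[f(u)-f(v)]^2}{|u-v|^{1+\gamma}}\,du\,dv .
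\]
The Sobolev space $\mathcal H^{\gamma/2}$ is the set of $f$ for which the norm
$(\|f\|_2^2+\cE(f))^{1/2}$ is finite. Let $\mathcal S$ be the linear span of the
functions $(t,u)\mapsto t^jG(u)$, with $j\in\{0,1,\dots\}$ and
$G\in C_c^\infty(\R)$.

\begin{definition}\label{def:weak}
Given $g\in\cK$, a measurable $\rho:[0,T]\times\R\to[0,1]$ is a weak solution of
\eqref{eq:pme} if:
\begin{enumerate}
\item for all $t\in[0,T]$ and $G\in\mathcal S$,
\[
\la\rho_t,G_t\ra=\la g,G_0\ra+\int_0^t\la\rho_s,\partial_sG_s\ra\,ds
+\int_0^t\la\rho_s^2,AG_s\ra\,ds;
\]
\item for some $b\in(0,1)$, we have $\rho-b\in L^2([0,T]\times\R)$ and
$\rho^2-b^2\in L^2(0,T;\mathcal H^{\gamma/2})$.
\end{enumerate}
\end{definition}

By the product rule applied to $t^j\la\rho_t,G\ra$, condition (1) is equivalent to
\begin{equation}\label{eq:weak}
\la\rho_t,G\ra=\la g,G\ra+\int_0^t\la\rho_s^2,AG\ra\,ds
\qquad\text{for all }t\in[0,T],\ G\in C_c^\infty(\R).
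\end{equation}

\subsection{The main result}
A sequence $(\mu_n)_{n\ge1}$ of probability measures on $\Omega$ is
\emph{associated with} $g$ if, for each $G\in C_c^0(\R)$, the sum
$\frac1n\sum_xG(\frac xn)\eta(x)$ tends to $\la g,G\ra$ in $\mu_n$-probability.
We write $H(\cdot\,|\,\cdot)$ for relative entropy. The following is the main
theorem of \cite{CPG}, with the convergence stated uniformly in time.

\begin{thm}\label{thm:main}
Let $(\mu_n)_{n\ge1}$ be associated with a measurable $g:\R\to[0,1]$. Assume that,
for some $b\in(0,1)$ and $C_b>0$,
\begin{equation}\label{eq:hyp}
H(\mu_n|\nu_b)\le C_b\,n\qquad\text{for all }n\ge1.
\end{equation}
Then \eqref{eq:pme} has a unique weak solution $\rho$, and for all
$G\in C_c^0(\R)$ and $\delta>0$,
\[
\lim_{n\to\infty}\mathbb P_{\mu_n}\Big(\sup_{t\in[0,T]}
\Big|\frac1n\sum_xG(\tfrac xn)\eta^n_t(x)-\int_\R G(u)\rho(t,u)\,du\Big|>\delta\Big)=0 .
\]
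\end{thm}

From now on we assume the hypotheses of the theorem, and we let $\Q_n$ be the law
of $\rho^n$ under $\mathbb P_{\mu_n}$ on the Skorokhod space $D([0,T],\cK)$. We
will show that $\Q_n$ converges to the Dirac mass at $\rho$.

Assumption \eqref{eq:hyp} enters only through the entropy inequality
\cite[Appendix~1, Section~8]{KL}. Since
$H(\mathbb P_{\mu_n}|\mathbb P_{\nu_b})=H(\mu_n|\nu_b)$, it gives, for every
bounded measurable function $X$ of the trajectory,
\begin{equation}\label{eq:ent}
\E_{\mu_n}[X]\le C_b+\frac1n\log\E_{\nu_b}\big[e^{nX}\big].
\end{equation}

\section{From Dynkin's formula to the hydrodynamic equation}\label{sec:dynkin}

In this section we show that $\partial_t\rho^n=A\sigma^n$ holds weakly, up to a
vanishing error. Define
\[
A_nG(u):=n^\gamma\sum_zp(z)\,[G(u+\tfrac zn)-G(u)].
\]
The next result is proved in Appendix~\ref{app:disc}.

\begin{prop}\label{prop:disc}
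Let $G\in C_c^\infty(\R)$. Then $AG\in L^1(\R)\cap L^2(\R)$,
$\int_\R AG\,du=0$, and $A_nG\to AG$ in $L^1(\R)$. Moreover, with $C$ depending
only on $\gamma$,
\begin{equation}\label{eq:sum}
n^{\gamma-2}\sum_{x,y}p(y-x)\,|\bar G_y-\bar G_x|
\le C\,(\|G\|_1+\|G'\|_1)\,n^{\gamma/2-1}.
\end{equation}
\end{prop}

\begin{prop}\label{prop:dynkin}
For every $G\in C_c^\infty(\R)$,
\[
\lim_{n\to\infty}\E_{\mu_n}\Big[\sup_{t\in[0,T]}\Big|\la\rho^n_t-g,G\ra
-\int_0^t\la\sigma^n_s,AG\ra\,ds\Big|\Big]=0 .
\]
\end{prop}

\begin{proof}
The function $f(\eta):=\frac1n\sum_x\bar G_x\eta(x)$ is local, and
$f(\eta^n_t)=\la\rho^n_t,G\ra$. By Dynkin's formula
\cite[Appendix~1, Lemma~5.1]{KL},
\[
M_t:=f(\eta^n_t)-f(\eta^n_0)-\int_0^tn^\gamma\cL f(\eta^n_s)\,ds
\]
is a martingale, and
$\E_{\mu_n}[M_T^2]=\E_{\mu_n}\int_0^Tn^\gamma(\cL f^2-2f\cL f)(\eta^n_s)\,ds$. We have
\begin{equation}\label{eq:incr}
f(\eta^{x,y})-f(\eta)=\tfrac1n(\bar G_y-\bar G_x)[\eta(x)-\eta(y)].
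\end{equation}
Since $c_{x,y}\le4$ and $G$ is bounded, \eqref{eq:sum} gives
\[
n^\gamma(\cL f^2-2f\cL f)\le n^{\gamma-2}\sum_{x,y}p(y-x)(\bar G_y-\bar G_x)^2
=O(n^{\gamma/2-1}).
\]
Hence $\E_{\mu_n}[\sup_t|M_t|]\to0$ by Doob's inequality. The variable
$\la\rho^n_0-g,G\ra$ is bounded, and it tends to $0$ in probability by
\eqref{eq:same}. It remains to compute the drift.

The increment \eqref{eq:incr} is symmetric in $x$ and $y$, so
\[
n^\gamma\cL f(\eta)=\frac{n^{\gamma-1}}2\sum_{x,y}p(y-x)(\bar G_y-\bar G_x)
[\eta(x-1)+\eta(x+1)][\eta(x)-\eta(y)].
\]
Expand the last two brackets into four absolutely convergent sums. In the two
sums containing $\eta(x-1)$, shift both $x$ and $y$ by one. In the sum containing
$\eta(x+1)\eta(y)$, interchange $x$ and $y$. With $U:=n[G(\cdot+\frac1n)-G]$, we
obtain
\[
n^\gamma\cL f(\eta^n_s)=\frac12\big\la\sigma^n_s,\,A_nG+A_nG(\cdot+\tfrac1n)\big\ra
+\frac{n^{\gamma-2}}2\sum_{x,y}p(y-x)(\bar U_x-\bar U_y)\,\eta^n_s(x)\eta^n_s(y+1).
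\]
The last term is $O(n^{\gamma/2-1})$ by \eqref{eq:sum}, because
$\|U\|_1\le\|G'\|_1$ and $\|U'\|_1\le\|G''\|_1$. Both $A_nG$ and
$A_nG(\cdot+\frac1n)$ tend to $AG$ in $L^1(\R)$. Therefore
$n^\gamma\cL f(\eta^n_s)-\la\sigma^n_s,AG\ra\to0$ uniformly in the configuration.
\end{proof}

\section{Tightness}\label{sec:tight}

\begin{prop}\label{prop:tight}
The sequence $(\Q_n)_{n\ge1}$ is relatively compact, and its limit points are
concentrated on continuous paths.
\end{prop}

\begin{proof}
For c\`adl\`ag processes in a compact metric space, both conclusions hold as soon as
\[
\lim_{\theta\to0}\limsup_{n\to\infty}
\E_{\mu_n}\Big[\sup_{|t-s|\le\theta}d(\rho^n_t,\rho^n_s)\Big]=0;
\]
see \cite[Chapter~3, Corollary~7.4 and Theorem~10.2]{EK}. By
Proposition~\ref{prop:dynkin} and $0\le\sigma^n\le1$, the upper limit in $n$ is
at most $\sum_k2^{-k}\min\{1,\theta\|AG^k\|_1\}$. This vanishes as $\theta\to0$.
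\end{proof}

\section{Characterization of limit points}\label{sec:char}

Let $\Q$ be a limit point of $(\Q_n)_{n\ge1}$. Skorokhod convergence to a
continuous path is uniform. Hence, if $\Phi:\cK\to\R$ is continuous, the bounded
functionals $\Phi(\rho_t)$ and $\int_0^t\Phi(\rho_s)\,ds$ are continuous at
$\Q$-almost every path. This justifies the passages from $\Q_n$ to $\Q$ below.

\subsection{Condition (1) of Definition~\ref{def:weak}}

\begin{prop}\label{prop:eq}
$\Q$-almost every path satisfies \eqref{eq:weak}.
\end{prop}

\begin{proof}
Fix $t\in[0,T]$, $G\in C_c^\infty(\R)$ and $\ve>0$. Proposition~\ref{prop:dynkin}
and Lemma~\ref{lem:rep} below, applied to $F=AG$, give
\[
\limsup_{n\to\infty}\E_{\mu_n}\Big[\Big|\la\rho^n_t-g,G\ra
-\int_0^t\la\rho^n_s\,S_\ve\rho^n_s,AG\ra\,ds\Big|\Big]\le C\ve^{\gamma/2},
\]
with $C$ independent of $\ve$. The map $f\mapsto\la f\,S_\ve f,AG\ra$ is
continuous on $\cK$. Indeed, if $f_k\to f$ in $\cK$, then $S_\ve f_k\to S_\ve f$
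pointwise and boundedly, so $(S_\ve f_k)AG\to(S_\ve f)AG$ in $L^1(\R)$. Therefore
\[
\E_{\Q}\Big[\Big|\la\rho_t-g,G\ra
-\int_0^t\la\rho_s\,S_\ve\rho_s,AG\ra\,ds\Big|\Big]\le C\ve^{\gamma/2}.
\]
Let $\ve\to0$. By Lebesgue's differentiation theorem and dominated convergence,
the identity in \eqref{eq:weak} holds almost surely for this $t$ and $G$.

It then holds almost surely for all rational $t$ and all $G$ in any given
countable family. Since $L^1\times L^1$ is separable, we can choose the family so
that its pairs $(G,AG)$ are dense among all such pairs. Continuity in $t$ and in
$(G,AG)$ gives \eqref{eq:weak}.
\end{proof}

\subsection{Condition (2) of Definition~\ref{def:weak}}

The first half of this condition is a standard consequence of the entropy bound.

\begin{prop}\label{prop:L2}
For every $t\in[0,T]$, we have $\E_\Q\big[\|\rho_t-b\|_2^2\big]\le C_b/2$.
\end{prop}

\begin{proof}
Let $F^1=0,F^2,F^3,\dots$ list the rational linear combinations of indicators of
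bounded intervals with rational endpoints. For $f\in\cK$ set
\[
J_k(f):=\max_{i\le k}\big\{\la f-b,F^i\ra-\tfrac18\|F^i\|_2^2\big\}.
\]
Each $J_k$ is continuous and nonnegative. Approximating
$4(f-b)\mathbf 1_{[-R,R]}$ by the $F^i$ and letting $R\to\infty$, we see that
$J_k(f)$ increases to $2\|f-b\|_2^2\in[0,\infty]$.

Hoeffding's lemma states that $\int e^{a(\eta(x)-b)}d\nu_b\le e^{a^2/8}$ for
$a\in\R$. Since $\nu_b$ is an invariant product measure, \eqref{eq:cells} gives
$\E_{\nu_b}[e^{n\la\rho^n_t-b,F^i\ra}]\le e^{n\|F^i\|_2^2/8}$. Bounding a maximum
of exponentials by their sum, we get $\E_{\nu_b}[e^{nJ_k(\rho^n_t)}]\le k$. By
\eqref{eq:ent},
\[
\E_{\mu_n}[J_k(\rho^n_t)]\le C_b+n^{-1}\log k .
\]
Thus $\E_\Q[J_k(\rho_t)]\le C_b$, and we let $k\to\infty$.
\end{proof}

The second half follows from the equation alone.

\begin{prop}\label{prop:energy}
Let $\rho:[0,T]\times\R\to[0,1]$ be measurable and satisfy \eqref{eq:weak}. If
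$\|\rho_t-b\|_2^2\le M$ for all $t\in[0,T]$, then
$\int_0^T\cE(\rho_t^2-b^2)\,dt\le M$. In particular, $\rho$ is a weak solution of
\eqref{eq:pme}.
\end{prop}

\begin{proof}
Put $w:=\rho^2-b^2$. It belongs to $L^2([0,T]\times\R)$, because
$|w|\le2|\rho-b|$. On $[0,1]$ the function $\psi(a):=\frac13(a-b)^2(a+2b)$ is
convex, with $\psi'(a)=a^2-b^2$ and $0\le\psi(a)\le(a-b)^2$. So
$\Psi(t):=\int_\R\psi(\rho_t)\,du$ satisfies
\[
0\le\Psi\le M,\qquad \la\rho_t-\rho_s,w_s\ra\le\Psi(t)-\Psi(s).
\]
For $0<h<T$ let $w^h_t:=\frac1h\int_t^{t+h}w_s\,ds$ if $t\le T-h$, and $w^h_t:=0$
otherwise. Fix $t\le T-h$. By \eqref{eq:weak} and $\int AG\,du=0$,
Lemma~\ref{lem:id} applies on $[t,t+h]$ to $v_s=\rho_s-\rho_t$ and $w_s$. It gives
\[
\frac{h^2}2\,\cE(w^h_t)=\int_t^{t+h}\la\rho_t-\rho_s,w_s\ra\,ds
\le\int_0^h[\Psi(t)-\Psi(t+r)]\,dr .
\]
For $0\le r\le h$,
\[
\int_0^{T-h}[\Psi(t)-\Psi(t+r)]\,dt
=\int_0^r\Psi(t)\,dt-\int_{T-h}^{T-h+r}\Psi(t)\,dt\le Mr .
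\]
Hence $\int_0^T\cE(w^h_t)\,dt\le M$. As $h\to0$ we have $w^h\to w$ in
$L^2([0,T]\times\R)$, and so almost everywhere along a sequence. Fatou's lemma
gives $\int_0^T\cE(w_t)\,dt\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:tight}, \ref{prop:eq} and \ref{prop:L2}, limit points of
$(\Q_n)_{n\ge1}$ exist, and each is concentrated on continuous paths which
satisfy \eqref{eq:weak} and $\rho-b\in L^2([0,T]\times\R)$. By
Proposition~\ref{prop:uniq} there is at most one such path. So there is exactly
one, say $\rho$, and $\Q_n$ converges to the Dirac mass at $\rho$.

Proposition~\ref{prop:L2} now says that $\|\rho_t-b\|_2^2\le C_b/2$ for all $t$.
Thus $\rho$ is a weak solution by Proposition~\ref{prop:energy}, and it is the
only one by Proposition~\ref{prop:uniq}. Since the limit path is deterministic
and continuous, $\sup_t|\la\rho^n_t-\rho_t,G\ra|\to0$ in probability for each
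$G\in L^1(\R)$. We conclude by \eqref{eq:same}.
\end{proof}

\section{Replacement lemma}\label{sec:rep}

For a local function $\phi$, the Dirichlet form is
\[
\cD(\phi):=-\int\phi\,\cL\phi\,d\nu_b=\frac14\sum_{x<y}p(y-x)\,I_{x,y}(\phi),
\qquad
I_{x,y}(\phi):=\int c_{x,y}(\eta)\,[\phi(\eta^{x,y})-\phi(\eta)]^2\,d\nu_b .
\]
We use the Feynman--Kac bound \cite[Appendix~1, Section~7]{KL}: for continuous
$W:\Omega\to\R$,
\begin{equation}\label{eq:FK}
\E_{\nu_b}\Big[\exp\int_0^tW(\eta^n_s)\,ds\Big]
\le\exp\Big(t\,\sup_\phi\Big\{\int W\phi^2\,d\nu_b-n^\gamma\cD(\phi)\Big\}\Big),
\end{equation}
where $\phi$ ranges over local functions with $\int\phi^2d\nu_b=1$. It holds in
infinite volume for the usual reason. The left side equals
$\int e^{t(n^\gamma\cL+W)}1\,d\nu_b$, and, since local functions are a core, the
supremum is the top of the spectrum of the self-adjoint operator
$n^\gamma\cL+W$.

\begin{lem}[Replacement Lemma]\label{lem:rep}
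For all $F\in L^1(\R)\cap L^2(\R)$, $t\in[0,T]$ and $\ve>0$,
\[
\limsup_{n\to\infty}\E_{\mu_n}\Big[\Big|\int_0^t
\la\sigma^n_s-\rho^n_s\,S_\ve\rho^n_s,F\ra\,ds\Big|\Big]
\le(C_b+TK)\,\ve^{\gamma/2},
\qquad K:=\frac{4\|F\|_2^2}{c_\gamma}.
\]
\end{lem}

\begin{proof}
Let $\ell:=\lfloor\ve n\rfloor$, with $n$ so large that $\ell\ge1$. On
$[\frac{x-1}n,\frac xn)$, the function $S_\ve\rho^n_s$ differs from
$\frac1\ell\sum_{y=x+1}^{x+\ell}\eta^n_s(y)$ by $O(1/\ell)$, uniformly in $x$ and
in the configuration. So, up to an error $O(\|F\|_1/\ell)$, the integrand equals
$V(\eta^n_s)$, where
\[
V(\eta):=\frac1{n\ell}\sum_x\sum_{y=x+1}^{x+\ell}
\bar F_{x-1}\,\eta(x-1)\,[\eta(x)-\eta(y)].
\]
The series converges uniformly, so $V$ is continuous.

Let $\phi$ be local with $\int\phi^2d\nu_b=1$, and let $x<y$. The map
$\eta\mapsto\eta^{x,y}$ preserves both $\nu_b$ and $\eta(x-1)$. Hence
\[
\int\eta(x-1)[\eta(x)-\eta(y)]\,\phi^2\,d\nu_b
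=\int\eta(x-1)\eta(x)\,[\phi(\eta)-\phi(\eta^{x,y})]\,
[\phi(\eta)+\phi(\eta^{x,y})]\,d\nu_b .
\]
The key point is that $\eta(x-1)\le c_{x,y}(\eta)$. By the Cauchy--Schwarz
inequality, the right side is therefore at most $2I_{x,y}(\phi)^{1/2}$ in
absolute value.

We sum over $x$ and $y$ and apply the Cauchy--Schwarz inequality again. Using
\eqref{eq:cells} and $\sum_{z=1}^\ell p(z)^{-1}\le\ell^{2+\gamma}/c_\gamma$, we get
\[
\Big|\int V\phi^2\,d\nu_b\Big|
\le\frac2{n\ell}\Big(\sum_x\bar F_x^2\sum_{z=1}^\ell\frac1{p(z)}\Big)^{1/2}
\big(4\cD(\phi)\big)^{1/2}
\le2\Big(\frac{K\ell^\gamma\,\cD(\phi)}n\Big)^{1/2}.
\]
Since $\ell\le\ve n$, it follows that
\[
n\ve^{-\gamma/2}\Big|\int V\phi^2\,d\nu_b\Big|
\le2\big(Kn\cdot n^\gamma\cD(\phi)\big)^{1/2}\le Kn+n^\gamma\cD(\phi).
\]
Apply \eqref{eq:FK} with $W=\pm n\ve^{-\gamma/2}V$ and use
$e^{|a|}\le e^a+e^{-a}$. This shows that
$X:=\ve^{-\gamma/2}|\int_0^tV(\eta^n_s)\,ds|$ satisfies
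$\E_{\nu_b}[e^{nX}]\le2e^{TKn}$. By \eqref{eq:ent},
$\E_{\mu_n}[X]\le C_b+TK+n^{-1}\log2$, which proves the lemma.
\end{proof}

\appendix

\section{Discrete convergences}\label{app:disc}

\begin{proof}[Proof of Proposition~\ref{prop:disc}]
For $v>0$ let $\Gamma(v):=c_\gamma v^{-1-\gamma}[G(\cdot+v)+G(\cdot-v)-2G]$. This
function has integral zero and depends continuously on $v$ in $L^q(\R)$, for
$q=1,2$. By definition,
\[
AG=\int_0^\infty\Gamma(v)\,dv,\qquad
A_nG=\int_0^\infty\Gamma\big(\lceil nv\rceil/n\big)\,dv .
\]
The second difference in $\Gamma(v)$ has $L^q$ norm at most
$\min\{v^2\|G''\|_q,4\|G\|_q\}$. Since $v^{1-\gamma}\le v^{-\gamma/2}$ for
$v\le1$, we get
\[
\|\Gamma(v)\|_q\le C_G\min\{v^{-\gamma/2},v^{-1-\gamma}\}.
\]
This bound is integrable on $(0,\infty)$, so $AG\in L^1\cap L^2$ and
$\int AG\,du=0$. It is also decreasing, so it dominates
$\|\Gamma(\lceil nv\rceil/n)\|_1$. Thus $A_nG\to AG$ in $L^1$ by dominated
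convergence.

Finally, by \eqref{eq:cells},
\[
\frac1n\sum_x|\bar G_{x+z}-\bar G_x|
\le\min\Big\{2\|G\|_1,\frac{|z|}n\|G'\|_1\Big\}
\le2(\|G\|_1+\|G'\|_1)\Big(\frac{|z|}n\Big)^{\gamma/2}.
\]
Multiply by $n^{\gamma-1}p(z)$ and sum over $z$. Since
$\sum_zp(z)|z|^{\gamma/2}<\infty$, this gives \eqref{eq:sum}.
\end{proof}

\section{An identity for the fractional Laplacian}\label{app:id}

Let $\hat f$ be the unitary Fourier transform in the space variable, and put
\[
\lambda(\xi):=c_\gamma\int_\R\frac{1-\cos(\xi v)}{|v|^{1+\gamma}}\,dv
=\lambda(1)\,|\xi|^\gamma .
\]
The theorems of Fubini and Plancherel give $\widehat{AG}=-\lambda\hat G$ for
$G\in C_c^\infty(\R)$, and $\cE(f)=\int_\R\lambda|\hat f|^2d\xi$ for
$f\in L^2(\R)$.

\begin{lem}\label{lem:id}
Let $v,w\in L^2([t_0,t_1]\times\R)$ satisfy
$\la v_s,G\ra=\int_{t_0}^s\la w_r,AG\ra\,dr$ for all $s\in[t_0,t_1]$ and
$G\in C_c^\infty(\R)$. Then
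\[
-\int_{t_0}^{t_1}\la v_s,w_s\ra\,ds=\frac12\,\cE\Big(\int_{t_0}^{t_1}w_s\,ds\Big).
\]
\end{lem}

\begin{proof}
Let $W_s:=\int_{t_0}^sw_r\,dr\in L^2(\R)$. For almost every $s$ we have
$v_s\in L^2(\R)$, and then $\hat v_s+\lambda\hat W_s$ is a tempered distribution.
By hypothesis its inverse Fourier transform vanishes on $C_c^\infty(\R)$. Hence
$\hat v_s=-\lambda\hat W_s$.

For almost every $\xi$, the function
$s\mapsto\hat W_s(\xi)=\int_{t_0}^s\hat w_r(\xi)\,dr$ is absolutely continuous.
So, for almost every $(s,\xi)$,
\[
-\operatorname{Re}\big(\hat v_s(\xi)\,\overline{\hat w_s(\xi)}\big)
=\tfrac12\,\lambda(\xi)\,\partial_s|\hat W_s(\xi)|^2 .
\]
The left side is integrable on $[t_0,t_1]\times\R$. Integrate first in $s$ and
then in $\xi$, and apply Plancherel's theorem.
\end{proof}

\section{Uniqueness of weak solutions}\label{app:uniq}

\begin{prop}\label{prop:uniq}
Let $\rho,\tilde\rho:[0,T]\times\R\to[0,1]$ be measurable and satisfy
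\eqref{eq:weak} with the same $g$. Suppose that $\rho-b$ and
$\tilde\rho-\tilde b$ belong to $L^2([0,T]\times\R)$ for some constants $b$ and
$\tilde b$. Then, for every $t\in[0,T]$, $\rho_t=\tilde\rho_t$ almost everywhere.
\end{prop}

\begin{proof}
We first check that $b=\tilde b$. Take $G\in C_c^\infty(\R)$ with $\int G\,du=1$,
and set $G^{(R)}:=R^{-1}G(\cdot/R)$. As $R\to\infty$, both
$\|G^{(R)}\|_2$ and $\|AG^{(R)}\|_1=R^{-\gamma}\|AG\|_1$ tend to $0$. Using
\eqref{eq:weak} at a time $t$ for which $\rho_t-b\in L^2(\R)$, we find
$b=\lim_R\la g,G^{(R)}\ra$. The same formula holds for $\tilde b$.

Consequently $v:=\rho-\tilde\rho$ and $w:=\rho^2-\tilde\rho^2$ belong to
$L^2([0,T]\times\R)$, and Lemma~\ref{lem:id} gives
$\int_0^T\la v_s,w_s\ra\,ds\le0$. But $vw=v^2(\rho+\tilde\rho)\ge|v|^3$, so $v=0$
almost everywhere. Then \eqref{eq:weak} shows that $\rho_t=\tilde\rho_t$ for
every $t$.
\end{proof}

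\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S. Luckhaus,
\emph{Quasilinear elliptic-parabolic differential equations},
Math. Z. 183 (1983), 311--341.

\bibitem{BPGN} L. Bonorino, R. de Paula, P. Gon\c calves and A. Neumann,
\emph{Hydrodynamics of porous medium model with slow reservoirs},
J. Stat. Phys. 179 (2020); arXiv:1904.10374.

\bibitem{CPG} P. Cardoso, R. de Paula and P. Gon\c calves,
\emph{Derivation of the fractional porous medium equation from a microscopic
dynamics}, arXiv:2205.00812 (2022).

\bibitem{CG} P. Cardoso and P. Gon\c calves,
\emph{Linear and nonlinear fractional PDEs from interacting particle systems},
arXiv:2407.02246 (2024).

\bibitem{CGN} P. Cardoso, P. Gon\c calves and G. Nahum,
\emph{Derivation of non-polynomial fractional diffusions from the generalized
exclusion with a slow barrier}, arXiv:2412.12414 (2024).

\bibitem{PQRV} A. de Pablo, F. Quir\'os, A. Rodr\'iguez and J.~L. V\'azquez,
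\emph{A general fractional porous medium equation},
Comm. Pure Appl. Math. 65 (2012); arXiv:1104.0306.

\bibitem{TEJ} F. del Teso, J. Endal and E.~R. Jakobsen,
\emph{On the well-posedness of solutions with finite energy for nonlocal
equations of porous medium type}, arXiv:1610.02221 (2016).

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz,
\emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{GJS} P. Gon\c calves, M. Jara and M. Simon,
\emph{Second order Boltzmann--Gibbs principle for polynomial functions and
applications}, J. Stat. Phys. 166 (2017), 90--113.

\bibitem{GLT} P. Gon\c calves, C. Landim and C. Toninelli,
\emph{Hydrodynamic limit for a particle system with degenerate rates},
Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009), 887--909.

\bibitem{GMP} G. Grillo, M. Muratori and F. Punzo,
\emph{Uniqueness of very weak solutions for a fractional filtration equation},
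arXiv:1905.07717 (2019).

\bibitem{GPV} M.~Z. Guo, G.~C. Papanicolaou and S.~R.~S. Varadhan,
\emph{Nonlinear diffusion limit for a system with nearest neighbor interactions},
Comm. Math. Phys. 118 (1988), 31--59.

\bibitem{Jara} M. Jara,
\emph{Hydrodynamic limit of particle systems with long jumps},
arXiv:0805.1326 (2008).

\bibitem{KL} C. Kipnis and C. Landim,
\emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{Lig} T.~M. Liggett,
\emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{OKC} O.~A. Ole\u{\i}nik, A.~S. Kalashnikov and Y.-L. Czou,
\emph{The Cauchy problem and boundary problems for equations of the type of
non-stationary filtration}, Izv. Akad. Nauk SSSR Ser. Mat. 22 (1958), 667--704.

\end{thebibliography}

\end{document}
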